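# Proof of spontaneous symmetry breaking in the most coherent mode of an open quantum many-body system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The highest-frequency Liouvillian eigenmode of the dephased transverse field Ising model has been predicted to break a symmetry spontaneously, although the steady state is featureless. We prove this prediction in every dimension and for every dephasing rate $\gamma$. The mode is unique, meets no exceptional point, and decays at the exact rate $\gamma N$ for $N$ spins. With exchange $J$, transverse field $g$ and coordination number $z$, it is ordered for $g\lesssim\sqrt{J(J+\gamma)}$ and disordered for $g-\gamma/2\gtrsim zJ$. In high dimensions we locate the transition at $g=\gamma/2+\Theta(zJ)$, uniformly in $\gamma$. It is therefore pinned to the exceptional point of a single spin, however weak the interaction is. We also show that, for $\gamma>2zJ$, static mean-field theory misses part of the ordered phase even in the limit of infinite dimension.

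## I. Introduction

A Markovian open quantum system evolves under a Liouvillian of Gorini–Kossakowski–Sudarshan–Lindblad form [1]. Its phase transitions are usually sought in the steady state and the slowest modes [2]. The other eigenmodes control the loss of coherence at early times, and much less is known about their structure in large systems.

Haga [3] proposed that such non-steady modes can break a symmetry on their own. He studied the transverse field Ising model under dephasing and singled out the mode of highest frequency, the *most coherent mode*. A static mean-field approximation and numerical data for chains of up to twelve spins indicated that it passes from a paramagnet to a ferromagnet as the field is lowered. His definition of the transition assumes that the eigenvalue never collides with another one.

To our knowledge, none of these statements has been proved. The Liouvillian is not Hermitian, so the Rayleigh–Ritz principle and the usual correlation inequalities are unavailable. Its PT symmetry fixes decay rates only below a threshold that shrinks with the system size [4]. The chain has been solved with dephasing at its ends [5], but that solution does not extend to bulk dephasing. Related Ising chains with a staggered imaginary field have been studied numerically [6].

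Here we prove that the transition exists, bound its position, and correct the mean-field phase diagram. The main observation is that the Liouvillian is reflection positive, because a reflection that exchanges the sublattices also conjugates the dephasing term. This yields a variational principle in which the mean field may depend on imaginary time.

We build on several established methods: antilinear reflection positivity and chessboard estimates [7,8], Lieb's treatment of a wave function as a positive matrix [9], infrared bounds with a nearest-neighbor sum rule [10,11], their use in high dimensions [12], and space-time contour expansions [13–15]. Mean fields that oscillate in imaginary time have been discussed under the name of imaginary time crystals [16]. Two steps need new arguments. The passage from an infrared bound to equal-time order normally relies on Hermiticity, and we replace it by convexity in the logarithm of the coupling. The contour expansion must be uniform in $\gamma$, which we achieve because the competing phases have complex conjugate weights.

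Section II introduces the model and states the results. Section III proves uniqueness of the mode. Section IV develops the mean-field bound, and Sec. V derives long-range order from it. Section VI treats strong and weak fields in any dimension, and Sec. VII concludes.

## II. Model and phase transition of the most coherent mode

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $L\ge4$ even, and let A and B be its sublattices. Put $N=L^d$, $z=2d$ and $\mathcal J=zJ$. The Hamiltonian is
$$H=-J\sum_{\langle jk\rangle}\sigma^z_j\sigma^z_k-g\sum_j\sigma^x_j,\qquad J,g>0,$$
and the jump operators are $\sqrt\gamma\,\sigma^z_j$ with $\gamma\ge0$. We write the master equation as $i\dot\rho=\mathcal L\rho$, so the real part of an eigenvalue is a frequency.

Let $X_j,Z_j$ be Pauli matrices acting on the ket index of $\rho$, and $X_j',Z_j'$ those acting on the bra index. As in Ref. [3], conjugation by $\prod_jZ'_j\prod_{j\in\mathrm B}X'_j$ leaves $Z_j$ unchanged and turns $\mathcal L$ into $K-i\gamma N$, where
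$$K=-J\sum_{\langle jk\rangle}(Z_jZ_k+Z_j'Z_k')+\sum_{j\in\mathrm A}K_{0,j}+\sum_{j\in\mathrm B}\bar K_{0,j},\qquad K_0=-g(X+X')+i\gamma ZZ'. \tag{1}$$
The bar denotes complex conjugation in the $Z,Z'$ basis. We have $K^{\mathsf T}=K$, and $K$ is invariant under exchange of the two copies. With $\Pi=\prod_jX_j$, $\Pi'=\prod_jX_j'$ and the unit translation $\mathcal T$,
$$\Pi K\Pi=\Pi'K\Pi'=\mathcal TK\mathcal T^{-1}=\bar K. \tag{2}$$

### A. Results

**Theorem 1.** The matrix $K$ has exactly one eigenvalue $E$ of smallest real part. It is real and algebraically simple. Hence the most coherent mode has eigenvalue $E-i\gamma N$ and meets no exceptional point.

Let $\Phi$ be the right eigenvector. The left eigenvector is $\Phi^{\mathsf T}$, and the expectation value used in Ref. [3] is
$$\langle O\rangle=\frac{\Phi^{\mathsf T}O\Phi}{\Phi^{\mathsf T}\Phi}=\lim_{\beta\to\infty}\frac{\mathrm{Tr}\,Oe^{-\beta K}}{\mathrm{Tr}\,e^{-\beta K}}. \tag{3}$$
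By Eq. (2), $\langle Z_jZ_k\rangle$ is real.

**Theorem 2.** There are constants $c_d>0$, depending only on $d$, and an absolute constant $C$ such that the following hold for all $d\ge1$, $\gamma\ge0$, $L$, $j$ and $k$.

(a) If $g\le c_d\sqrt{J(J+\gamma)}$, then $\langle Z_jZ_k\rangle\ge1/2$.

(b) If $g\ge\gamma/2+C\mathcal J$, then
$$|\langle Z_jZ_k\rangle|\le C\sqrt{\frac{2g+\gamma}{2g-\gamma}}\;e^{-|j-k|}.$$

The squared magnetization $\langle(N^{-1}\sum_jZ_j)^2\rangle$ of Ref. [3] is thus at least $1/2$ in case (a), and it tends to zero in case (b).

Between these regimes the two sublattice magnetizations can be complex conjugates of each other. We therefore measure order by $\langle M_{\rm A}M_{\rm B}\rangle$, where $M_{\rm A}=(2/N)\sum_{j\in \mathrm A}Z_j$ and $M_{\rm B}$ is defined likewise. Its mean-field counterpart is $|m_{\rm A}|^2$, and it too tends to zero in case (b). Define
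$$g_{\rm st}=\sqrt{\mathcal J^2+\gamma^2/4},\qquad
g_*=\begin{cases}g_{\rm st},&\gamma\le2\mathcal J,\\[2pt] \dfrac\gamma2\sqrt{\dfrac{\gamma}{\gamma-\mathcal J}},&\gamma>2\mathcal J.\end{cases} \tag{4}$$

**Theorem 3.** (a) There are absolute constants $c>0$ and $d_0$ such that
$$\liminf_{L\to\infty}\langle M_{\rm A}M_{\rm B}\rangle\ge c$$
whenever $d\ge d_0$, $\gamma\ge0$ and $g\le\gamma/2+c\mathcal J$. At $g=\gamma/2$ this lower limit is also at least $c\sqrt{\gamma/\mathcal J}$.

(b) Fix $\mathcal J$, $\gamma$ and $g<g_*$. Then $\liminf_{L\to\infty}\langle M_{\rm A}M_{\rm B}\rangle>0$ for all sufficiently large $d$.

For $d\ge d_0$, Theorems 2(b) and 3(a) confine the loss of order to the window
$$c\,zJ\le g-\gamma/2\le C\,zJ .$$
We show in Sec. IV D that static mean-field theory selects the paramagnet for all $g\ge g_{\rm st}$. For $\gamma>2\mathcal J$, however,
$$g_*^2-g_{\rm st}^2=\frac{\mathcal J(\gamma-2\mathcal J)^2}{4(\gamma-\mathcal J)}>0,$$
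so the static theory misses part of the ordered phase.

### B. A single site

Use the basis
$$|1\rangle,|3\rangle=\frac{|\!\uparrow\uparrow\rangle\pm|\!\downarrow\downarrow\rangle}{\sqrt2},\qquad |2\rangle,|4\rangle=\frac{|\!\uparrow\downarrow\rangle\pm|\!\downarrow\uparrow\rangle}{\sqrt2}.$$
The states $1,2$ are even under $XX'$ and the states $3,4$ are odd. The operators $Z$ and $Z'$ exchange the two sectors, and
$$K_0=\begin{pmatrix}i\gamma&-2g\\-2g&-i\gamma\end{pmatrix}\oplus\begin{pmatrix}i\gamma&0\\0&-i\gamma\end{pmatrix}.$$
Set
$$\alpha=2g+\gamma,\qquad\delta=2g-\gamma,\qquad\Omega=\sqrt{\alpha\delta},\qquad\kappa=|\mathrm{Im}\,\Omega|.$$
The even sector has eigenvalues $\pm\Omega$ and an exceptional point at $g=\gamma/2$.

Let $e_\pm=(|1\rangle\pm i|2\rangle)/\sqrt2$, so that $K_0e_+=-i\delta e_-$ and $K_0e_-=i\alpha e_+$. For $r\ge1$ define $Se_\pm=r^{\pm1/2}e_\pm$, with $S=1$ on the odd sector. Then
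$$S^{\mathsf T}=\bar S=S^{-1}=XSX=X'SX'.$$
Write $\tilde O=S^{-1}OS$. The Hermitian part of $\tilde K_0$ has eigenvalues $0$ and $\pm w(r)$, which gives
$$\|e^{-t\tilde K_0}\|\le e^{w(r)t},\qquad w(r)=\tfrac12\left|\frac\alpha r+\delta r\right|,\qquad\|\tilde Z\|,\|\tilde Z'\|\le\sqrt r. \tag{5}$$
For $\delta\ne0$ and $r=\sqrt{\alpha/|\delta|}$, the even block of $\tilde K_0$ is Hermitian if $\delta>0$, and it equals $i\kappa ZZ'$ if $\delta<0$.

## III. Uniqueness of the most coherent mode

Cut the torus into two mirror halves by a pair of planes that bisect bonds. Regard a vector as a matrix $\Psi$, with the left half as row index and the reflected right half as column index. The reflection exchanges A and B, so
$$-K\Psi=-K_{\rm L}\Psi-\Psi K_{\rm L}^\dagger+J\sum_OO\Psi O .$$
Here $K_{\rm L}$ is the part of $K$ inside the left half, and $O$ runs over the operators $Z_j,Z_j'$ next to the cut. The Dyson series expresses $e^{-K}\Psi$ as a sum of integrals, with positive weights, of $W\Psi W^\dagger$, where
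$$W=e^{-K_{\rm L}}O_n(t_n)\cdots O_1(t_1),\qquad O(t)=e^{tK_{\rm L}}Oe^{-tK_{\rm L}}.$$

Suppose that $\phi^\dagger e^{-K}(\psi\psi^\dagger)\phi=0$. Then $\phi^\dagger W\psi=0$ for all ordered times in $[0,1]$, and by analyticity for all times. Hence $\phi^\dagger e^{-K_{\rm L}}\mathfrak A\psi=0$, where $\mathfrak A$ is the unital algebra generated by the $O(t)$.

The algebra $\mathfrak A$ is closed under commutation with $K_{\rm L}$. We show that it is the full matrix algebra, by an argument like that of Ref. [17]. If $Z_j\in\mathfrak A$, then $[K_{\rm L},Z_j]=-g[X_j,Z_j]\in\mathfrak A$, so $\mathfrak A$ contains all operators on that spin. The same holds for primed spins, and thus $\mathfrak A$ contains all operators on the first layer.

Suppose it contains those on the first $m$ layers. Let $j$ lie in layer $m$, and let $k$ be its neighbor in layer $m+1$. Then $[K_{\rm L},X_j]$ equals $-J[Z_j,X_j]Z_k$ plus an element of $\mathfrak A$. Hence $Z_k\in\mathfrak A$, and likewise $Z_k'\in\mathfrak A$. Induction proves the claim, so $\phi=0$ or $\psi=0$.

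The map $e^{-K}$ therefore sends every nonzero positive semidefinite matrix to a positive definite one. By the Perron–Frobenius theorem for cones [18], the spectral radius of such a map is an algebraically simple eigenvalue. It has a positive definite eigenvector $\Phi$, and all other eigenvalues have smaller modulus. Since $K$ preserves Hermitian matrices, its eigenvalue on $\Phi$ is real. This proves Theorem 1. ∎

Positivity of $\Phi$ also gives, for every nonzero $\psi\in\mathbb C^4$,
$$\Phi^{\mathsf T}\Big(\bigotimes_{\rm A}\psi\otimes\bigotimes_{\rm B}\bar\psi\Big)>0. \tag{6}$$

## IV. Mean-field analysis

### A. Reflection positivity

Let $\omega=(s,s')$ be a periodic path $[0,\beta]\to\{\pm1\}^2$. Let $d\mu$ be the finite positive measure that gives weight $g\,dt$ to each spin flip, and put $f(\omega)=\exp(-i\gamma\int ss'dt)$. We regard $\omega$ as an element of $\mathfrak h=L^2([0,\beta];\mathbb C^2)$, with inner product $(\cdot,\cdot)$ antilinear in its first argument.

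Attach to each site two bounded functions of its path, a scalar $f_j$ and an $\mathfrak h$-valued $u_j$. Define
$$\mathcal Z(\{f_j,u_j\})=\int\prod_jd\mu(\omega_j)\prod_{j\in\mathrm A}f_j\prod_{k\in\mathrm B}\bar f_k\prod_{\langle jk\rangle}e^{J(u_k,u_j)},$$
where $j\in\mathrm A$ in each bond. We write $\mathcal Z[f_0,u_0]$ when all sites carry the same data. The path expansion of the trace gives $\mathrm{Tr}\,e^{-\beta K}=\mathcal Z[f,\omega]$. We take $\beta$ large enough that this is positive, and denote averages with these complex weights by $\langle\cdot\rangle_\beta$.

Expand the bond factors across a cut in an orthonormal basis of $\mathfrak h$. Reflection exchanges A and B and thereby conjugates every factor. Hence
$$\mathcal Z=\sum_iF_i(\text{left data})\,\overline{F_i(\text{reflected right data})},$$
with the same functions $F_i$ on both sides. The Cauchy–Schwarz inequality therefore holds for every cut. Iterating it by the standard maximization argument [7] gives $\mathcal Z[f_j,u_j]\ge0$ and the chessboard estimate
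$$|\mathcal Z(\{f_j,u_j\})|\le\prod_j\mathcal Z[f_j,u_j]^{1/N}. \tag{7}$$

**Lemma 1.** Let $P$ be an orthogonal projection on $\mathfrak h$. Let $\mathcal Z(\lambda)$ be $\mathcal Z[f_0,u_0]$ with each $(u_k,u_j)$ replaced by $(u_k,(\lambda P+1-P)u_j)$. Then $\mathcal Z(\lambda)$ is nondecreasing for $\lambda\ge0$, and $\log\mathcal Z(\lambda)$ is convex in $\log\lambda$.

*Proof.* The function $\mathcal Z(\lambda)$ is entire. To represent $\mathcal Z(\lambda e^{i\vartheta})$, use $(e^{i\vartheta}\sqrt\lambda P+1-P)u_0$ on A and $(\sqrt\lambda P+1-P)u_0$ on B. Either choice, placed on all sites, gives $\mathcal Z(\lambda)$. Equation (7) thus yields $|\mathcal Z(\lambda e^{i\vartheta})|\le\mathcal Z(\lambda)$. The claims follow from the maximum modulus principle and Hadamard's three-circle theorem. ∎

### B. A variational bound

Let $\mathcal F=-E/N=\lim_{\beta\to\infty}(N\beta)^{-1}\log\mathcal Z[f,\omega]$ be the highest frequency per site. For a complex field $p(t)$ of period $T$, let $U[p]$ be the propagator over one period of
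$$\dot\psi=\big[-K_0+p(t)\big(|1\rangle\langle3|+|3\rangle\langle1|\big)\big]\psi .$$
Let $e^{T\mathcal E[p]}$ be its spectral radius.

**Lemma 2.** In every dimension,
$$\mathcal F\ge\mathcal E[p]-\frac1{4\mathcal JT}\int_0^T|p|^2dt. \tag{8}$$

*Proof.* For $h\in\mathfrak h$ put $f_h=f\exp[\mathcal J(h,\omega)-\mathcal J\|h\|^2/2]$. Expanding the bond terms shows that
$$\mathcal Z[f_h,\omega-h]=\mathcal Z[f,\omega]. \tag{9}$$
By Lemma 1 with $P=1$, the left side is at least $\mathcal Z[f_h,0]=|\int f_h\,d\mu|^N$.

Take $\beta=mT$, and let both components of $h$ equal $\bar p/2\mathcal J$. Since $(Z+Z')/2=|1\rangle\langle3|+|3\rangle\langle1|$,
$$\int f_h\,d\mu=\exp\Big(-\frac m{4\mathcal J}\int_0^T|p|^2dt\Big)\,\mathrm{Tr}\,U[p]^m .$$
Finally, $\limsup_m|\mathrm{Tr}\,U^m|^{1/m}$ is the spectral radius of $U$. ∎

### C. Time-dependent fields

Section V shows that order follows from the condition
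$$\mathcal F\ge w(r)+4\theta\mathcal Jr\qquad\text{for some }r\ge1,\ 0<\theta<1. \tag{10}$$

**Lemma 3.** (a) There are absolute constants $c_1,\theta>0$ such that Eq. (10) holds whenever $g\le\gamma/2+c_1\mathcal J$. At $g=\gamma/2$ one can take $r\ge\sqrt{\gamma/\mathcal J}$.

(b) If $\gamma/2<g<g_*$, then Eq. (10) holds with $r$ and $\theta$ depending only on $g$, $\gamma$ and $\mathcal J$.

*Proof of (a).* Let
$$\varphi(t)=\langle1|e^{-tK_0}|1\rangle=\cosh\Omega t-i\gamma\,\frac{\sinh\Omega t}{\Omega}.$$
For real or imaginary $\Omega$ one finds $|\varphi(t)|^2=1+4g^2|\sinh(\Omega t)/\Omega|^2$.

Let $\mathsf H$ be the norm of the operator with kernel $\varphi(t+t')$ on $L^2[0,T/2]$. This operator has rank at most two, so $\mathsf H^2\ge\frac12\iint|\varphi(t+t')|^2$. The mean of $|\sinh(\Omega(t+t'))/\Omega|^2$ over the square is at least a constant times $T^2/(1+\kappa T)^2$. Indeed, for real $\Omega$ the integrand is at least $(t+t')^2$. For imaginary $\Omega$, the mean of $\sin^2\kappa(t+t')$ is at least $\frac12[1-\mathrm{sinc}^2(\kappa T/2)]$. Since $\kappa+g\ge\alpha/4$, there is an absolute constant $c_2\in(0,1)$ with
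$$\mathsf H\ge c_2Tr_T,\qquad r_T=\frac{1+\alpha T}{1+\kappa T}. \tag{11}$$

Choose the field
$$p(t)=\begin{cases}\xi_1e^{-i\gamma t}\eta_1(t),&0<t<T/2,\\ \xi_2e^{i\gamma t}\eta_2(T-t),&T/2<t<T,\end{cases}$$
with $\|\eta_1\|^2=\|\eta_2\|^2=2\mathcal J$. In the trace of $U[p]$ over the even sector, the coefficient of $\xi_1\xi_2$ is $\iint\eta_1(t)\eta_2(t')\varphi(t+t')$. We choose $\eta_1,\eta_2$ to make its modulus $2\mathcal J\mathsf H$. By Cauchy's estimate, that trace has modulus at least $2\mathcal J\mathsf H$ for some $|\xi_1|=|\xi_2|=1$.

It follows that $U[p]$ or $XX'U[p]$ has spectral radius at least $\mathcal J\mathsf H/2$. In the second case we extend the field by $p(t+T)=-p(t)$, whose propagator over $2T$ is $(XX'U[p])^2$. In both cases Eq. (8) gives
$$T\mathcal F\ge\log(\mathcal J\mathsf H/2)-1 .$$
Now fix $T$ by $\mathcal JTr_T=C_0:=2e^2/c_2$. Then $\mathcal F\ge1/T$.

It remains to choose $r$.

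- If $\delta<0$, take $r=\min(\alpha/\kappa,\,1+2\alpha T)$. Then $w(r)\le1/4T$. Treating $\kappa T\le1$ and $\kappa T>1$ separately gives $r\le4r_T$.
- If $0\le\delta\le\mathcal J/4C_0$, take $r=1+2\alpha T\le2r_T$. Then $w(r)\le1/4T+\delta r_T\le1/2T$.

In both cases
$$\mathcal F-w(r)\ge\frac1{2T}=\frac{\mathcal Jr_T}{2C_0}\ge\frac{\mathcal Jr}{8C_0}.$$
This is Eq. (10) with $\theta=1/32C_0$, and $c_1=1/8C_0$. At $\delta=0$ we have $r^2\ge\alpha Tr_T=C_0\alpha/\mathcal J\ge\gamma/\mathcal J$.

*Proof of (b).* Take $r=\alpha/\Omega$, so that $w(r)=\Omega$, and take $p=\xi\cos\nu t$ with small complex $\xi$. The dominant eigenvalue of $U[0]$ is simple. Its spectral projection has matrix element $(\Omega-i\gamma)/2\Omega$ in the state $|1\rangle$, and the intermediate state $|3\rangle$ lies $\Omega+i\gamma$ above it. Second-order perturbation theory gives
$$\mathcal E[p]=\Omega+\mathrm{Re}\,\frac{2g^2\,[p^2]_{\rm av}}{\Omega\,\big((\Omega+i\gamma)^2+\nu^2\big)}+O(|\xi|^4),$$
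where $[\cdot]_{\rm av}$ is the time average. With a suitable phase of $\xi$, the right side of Eq. (8) exceeds $\Omega$ as soon as
$$8g^2\mathcal J>\Omega\,|(\Omega+i\gamma)^2+\nu^2| .$$

For $\nu=0$ this reads $\Omega<2\mathcal J$, that is, $g<g_{\rm st}$. If $\gamma>2\mathcal J$ and $g<g_*$, then $\Omega<\gamma$, and we take $\nu^2=\gamma^2-\Omega^2$. The condition becomes $4g^2\mathcal J>\Omega^2\gamma$, which is $g<g_*$. The resulting gain depends only on $g$, $\gamma$ and $\mathcal J$. ∎

### D. Static fields

For constant $p$, the stationarity condition of the right side of Eq. (8) is the self-consistent equation of Ref. [3] at $\beta=\infty$, with $p=2\mathcal Jm_{\rm B}$. We have just seen that $p=0$ is unstable for $\gamma/2<g<g_{\rm st}$. We now show that it is the global maximizer among constant fields for $g\ge g_{\rm st}$. There $\Omega\ge2\mathcal J$, so it suffices to prove
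$$\mathcal E[p]\le\Omega+|p|^2/2\Omega .$$

Choose units with $\Omega=1$, and let $\varepsilon=x+iy$ be an eigenvalue of the generator with $x>1$. It satisfies $(\varepsilon+i\gamma)(\varepsilon^2-1)=p^2(\varepsilon-i\gamma)$. Also,
$$|\varepsilon-i\gamma|\le|\varepsilon+i\gamma|(1+2|y|/x),\qquad|\varepsilon^2-1|^2\ge(x^2-1)^2+2(x^2+1)y^2 .$$
By the Cauchy–Schwarz inequality, $|p|^2\ge2(x-1)$ follows if
$$\frac4{(x+1)^2}+\frac{8(x-1)^2}{x^2(x^2+1)}\le1 .$$
With $x=1+t$, this is equivalent to $8-6t+2t^2+15t^3+8t^4+t^5\ge0$, which holds for all $t>0$.

## V. Long-range order in high dimensions

### A. Infrared bound

For a real unit vector $\eta\in L^2[0,\beta]$, let $s_j(\eta)=\int\eta s_j\,dt$. For $k\in\mathrm B$ define $G_\eta(k)=\langle s_0(\eta)s_k(\eta)\rangle_\beta$, where $0\in\mathrm A$. This function is real and even. Put
$$\hat G_\eta(q)=\sum_{k\in\mathrm B}e^{iq\cdot k}G_\eta(k),\qquad c_q=\frac1d\sum_{i=1}^d\cos q_i,\qquad I_L=\frac1N\sum_{q\ne0,\boldsymbol\pi}\frac{|c_q|}{1-|c_q|}.$$

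**Lemma 4.** We have $\hat G_\eta(0)\ge0$. If $e$ is a neighbor of $0$, then
$$G_\eta(e)\le\frac2N\hat G_\eta(0)+\frac{I_L}{\mathcal J}. \tag{12}$$

*Proof.* For $\phi_j\in\mathfrak h$ write $Y_{\rm A}=\sum_{j\in\mathrm A}(\phi_j,\omega_j)$ and $Y_{\rm B}=\sum_{k\in\mathrm B}(\omega_k,\phi_k)$. Both have zero mean, by the symmetry $\Pi\Pi'$. Under $\phi\to i\phi$, the squares $Y_{\rm A}^2$ and $Y_{\rm B}^2$ change sign, whereas $Y_{\rm A}Y_{\rm B}$ does not.

First let $\phi_j=\phi$ for all $j$. Apply Eq. (7) with data $(fe^{(\phi,\omega)},\omega)$ on A and $(f,\omega)$ on B. This gives
$$|\langle e^{Y_{\rm A}}\rangle_\beta|^2\le\langle e^{Y_{\rm A}+Y_{\rm B}}\rangle_\beta .$$
Expand to second order and average over $\phi$ and $i\phi$. We obtain $\mathrm{Re}\langle Y_{\rm A}Y_{\rm B}\rangle_\beta\ge0$, and the choice $\phi=(\eta,0)$ gives $\hat G_\eta(0)\ge0$.

Next use the data $(f_{h_j},\omega-h_j)$ at site $j$. By Eq. (9), all the uniform values in Eq. (7) equal $\mathcal Z[f,\omega]$. Expanding the bond terms gives
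$$|\langle e^{Y_{\rm A}+Y_{\rm B}}\rangle_\beta|\le\exp\Big(\frac J2\sum_{\langle jk\rangle}\|h_j-h_k\|^2\Big),\qquad\phi_j=J\sum_{k\sim j}(h_j-h_k).$$
The same expansion and averaging yield
$$2\,\mathrm{Re}\langle Y_{\rm A}Y_{\rm B}\rangle_\beta\le J\sum_{\langle jk\rangle}\|h_j-h_k\|^2 .$$
For $h_j=e^{iq\cdot j}(\eta,0)$ with $q\ne0$, this reads $\hat G_\eta(q)\le1/[\mathcal J(1-c_q)]$.

Both $\hat G_\eta(q)$ and $c_q$ change sign under $q\to q+\boldsymbol\pi$. Hence $c_q\hat G_\eta(q)\le|c_q|/[\mathcal J(1-|c_q|)]$ for $q\ne0,\boldsymbol\pi$. Inserting this into $G_\eta(e)=N^{-1}\sum_qc_q\hat G_\eta(q)$ proves Eq. (12). ∎

### B. From the mean-field bound to order

Equation (12) has no decay in frequency, so it cannot be summed over a complete set of functions $\eta$. We show that a bounded number of functions per unit time already carries enough correlation.

**Lemma 5.** If Eq. (10) holds, then
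$$\langle M_{\rm A}M_{\rm B}\rangle\ge2r\left[\frac{\theta}{\log(1/\theta)}-\frac{4I_L}\theta\right]. \tag{13}$$

*Proof.* Set $t_1=\theta/2\mathcal Jr$ and $\beta=mt_1$, and divide $[0,\beta]$ into $m$ blocks. On each block consider the span of
$$e^{\pm i\gamma t}\cosh\Omega t,\qquad e^{\pm i\gamma t}\,\frac{\sinh\Omega t}\Omega .$$
This space is closed under conjugation. It contains all matrix elements of $e^{-(t_1-t)K_0}Ze^{-tK_0}$, and those with $Z'$ in place of $Z$. Let $\{\eta_i\}$ be a real orthonormal basis of the sum of these spaces, so that it has at most $4m$ elements. Let $P$ project both components of $\mathfrak h$ onto this sum, and define $\mathcal Z(\lambda)$ as in Lemma 1 with data $(f,\omega)$.

We first bound $\mathcal Z(\theta)$. Let $\mathrm{Exp}\,u$ be the coherent vectors in the bosonic Fock space over $\mathfrak h$, normalized so that their inner product is $e^{(u,u')}$. With one Fock space per bond, $\mathcal Z(\theta)$ is the inner product of a vector built from the A sites and a vector built from the B sites. The Cauchy–Schwarz inequality gives
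$$\mathcal Z(\theta)\le\|\Psi\|^N,\qquad\Psi=\int d\mu\,f\;\mathrm{Exp}\big[\sqrt{\mathcal J}\,(\sqrt\theta P+1-P)\omega\big].$$

The Fock space factorizes over the blocks, and $\Psi=\mathrm{Tr}_{\mathbb C^4}(\mathsf U_m\cdots\mathsf U_1)$. Here $\mathsf U_l$ maps $\mathbb C^4$ into the tensor product of $\mathbb C^4$ with the Fock space of block $l$. Before the operator $\sqrt\theta P+1-P$ is applied, the $n$-particle component of $\mathsf U_l$ is $\mathcal J^{n/2}$ times the propagator with $n$ time-ordered insertions of $Z$ or $Z'$. After conjugation by $S$, Eq. (5) bounds its squared norm by
$$e^{2w(r)t_1}\frac{(2\mathcal Jrt_1)^n}{n!}=e^{2w(r)t_1}\frac{\theta^n}{n!}.$$
The operator $\sqrt\theta P+1-P$ is a contraction, and the one-particle component lies in the range of $P$. Therefore
$$\|\mathsf U_l\|^2\le e^{2w(r)t_1}\Big(1+\theta^2+\sum_{n\ge2}\frac{\theta^n}{n!}\Big)\le e^{2w(r)t_1+2\theta^2}.$$
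Since $\|\Psi\|\le4\prod_l\|\mathsf U_l\|$, we obtain
$$\frac{\log\mathcal Z(\theta)}{N\beta}\le w(r)+2\theta\mathcal Jr+\frac{\log4}\beta .$$

On the other hand, $(N\beta)^{-1}\log\mathcal Z(1)\to\mathcal F\ge w(r)+4\theta\mathcal Jr$. The symmetries of $K$ give $\partial_\lambda\log\mathcal Z(1)=N\mathcal J\sum_iG_{\eta_i}(e)$. Convexity in $\log\lambda$ now yields
$$\frac1\beta\sum_iG_{\eta_i}(e)\ge\frac{2\theta r}{\log(1/\theta)}-o(1)\qquad(\beta\to\infty). \tag{14}$$

Finally, complete $\{\eta_i\}$ to a real orthonormal basis of $L^2[0,\beta]$. By Parseval's identity, the sum of $2\hat G_\eta(0)/N$ over the full basis is $\beta\langle M_{\rm A}M_{\rm B}\rangle_\beta$. Every term of this sum is nonnegative by Lemma 4. Summing Eq. (12) over the original $\eta_i$ thus gives
$$\frac1\beta\sum_iG_{\eta_i}(e)\le\langle M_{\rm A}M_{\rm B}\rangle_\beta+\frac{4I_L}{t_1\mathcal J}.$$
Combine this with Eq. (14) and let $\beta\to\infty$. ∎

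*Proof of Theorem 3.* For $d\ge3$, $I_L$ converges to the corresponding integral $I(d)$. We have
$$\frac{|c|}{1-|c|}\le|c|+\frac{c^2}{1-c}+\frac{c^2}{1+c}.$$
Hence $I(d)\le(2d)^{-1/2}+2(\mathsf G_d-1)$, where $\mathsf G_d$ is the expected number of visits of simple random walk to its starting point. Since $\mathsf G_d\to1$, we have $I(d)\to0$ as $d\to\infty$.

Part (a) follows from Lemmas 3(a) and 5, because $\theta$ is an absolute constant there. Part (b) follows from part (a) if $g\le\gamma/2$, and from Lemmas 3(b) and 5 otherwise. ∎

## VI. Strong and weak fields in any dimension

Conjugate $K$ by $S$ on A and by $\bar S$ on B. The result $\tilde K$ still satisfies Eq. (2). By Eq. (6), for $j\ne k$,
$$\langle Z_jZ_k\rangle=\lim_{t\to\infty}\frac{b^\dagger e^{-t\tilde K}\tilde Z_j\tilde Z_ke^{-t\tilde K}b}{b^\dagger e^{-2t\tilde K}b}. \tag{15}$$
Here $b$ may be any sum of product vectors of the form appearing in Eq. (6).

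We split $\tilde K$ into a diagonal part and bond terms $V_{jk}$, and expand in the latter. A term of the Dyson series is a *history*: a piecewise constant configuration with marked *insertions*. Each insertion has at most 16 outcomes. The *cell* $(j,n)\in\Lambda\times\mathbb Z$ is the site $j$ during the time interval $[(n-\frac12)t_0,(n+\frac12)t_0]$. We take $t/t_0$ to be a half-integer and freeze the configuration outside $[-t,t]$.

We use the Kotecký–Preiss theorem [14] in the following form. Let finite sets of cells $C$ have complex activities $a(C)$, and let $\Xi$ be the sum of $\prod a(C)$ over pairwise compatible families. Suppose that every finite set $C$ satisfies
$$\sum_{C'\text{ incompatible with }C}|a(C')|e^{|C'|}\le|C|. \tag{16}$$
Then $\Xi\ne0$ and $|\Xi_C/\Xi|\le e^{|C|}$, where $\Xi_C$ is the sum restricted to families compatible with $C$.

### A. Disordered phase

Take $r=\alpha/\Omega$ and work in an orthonormal eigenbasis of $\tilde K_0+\Omega$, conjugated on B. One state has eigenvalue zero. The other three, called excited, have eigenvalues of real part at least $\Omega$. Let $b$ be the product of the unexcited states. The matrix elements of $V_{jk}=-J(\tilde Z_j\tilde Z_k+\tilde Z_j'\tilde Z_k')$ are at most $2Jr$ in modulus. Set $t_0=6/\Omega$.

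Call a cell bad if its site is excited at some time or is touched by an insertion. Link two cells if an insertion joins them, or if they are consecutive at a site that is excited at their common time. The weight of a history factorizes over the linked components. The denominator of Eq. (15) is thus, up to a constant that cancels, a sum $\Xi$ in which compatible means disjoint.

A bad cell that no insertion touches is excited throughout. A component $C$ with $l$ insertions therefore has weight at most $(2Jr)^le^{-6(|C|-2l)}$. Summed over its time and outcome, one insertion on a given bond in a given time interval contributes at most
$$y=32Jrt_0e^{12}=192e^{12}J/\delta .$$
Assume $zy\le1$, which is the hypothesis of Theorem 2(b) for a suitable constant.

Choose a spanning tree of links, with weight $1$ for a temporal edge and $y$ for a spatial edge. The total weight of the edges at any cell is at most $3$. Trees with $n$ vertices through a given cell then have total weight at most $(3e)^n$ [19]. The remaining insertions contribute at most $e^{ydn}\le e^n$. Hence, for any fixed cell,
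$$\sum_{C\ni\text{cell},\ |C|=n}|a(C)|\le(3e^{-4})^n,$$
and Eq. (16) holds.

In the numerator, $\tilde Z_j$ and $\tilde Z_k$ are two further insertions. Each multiplies the bound by at most $4e^6\sqrt r$. Each also reverses the total $XX'$ parity, which the $V_{jk}$ conserve. A component begins and ends with no excited site, so both insertions must lie in the same component. That component has more than $|j-k|$ cells. Using $|\Xi_C/\Xi|\le e^{|C|}$, we find
$$|\langle Z_jZ_k\rangle|\le16e^{12}r\sum_{n>|j-k|}(3e^{-3})^n .$$
This proves Theorem 2(b). ∎

### B. Ordered phase

Let $g\le c_d\sqrt{J(J+\gamma)}$, with $c_d$ small.

- If $\gamma\le J/c_d$, take $r=1$. Then $g\le\sqrt{2c_d}\,J$.
- If $\gamma>J/c_d$, take $r=\alpha/\kappa$. Then $g^2/\gamma\le2c_d^2J$ and $g^2/\gamma^2\le2c_d^3$. Moreover, $\|\tilde K_0-i\gamma ZZ'\|=\gamma-\kappa\le4g^2/\gamma$ and $\|S-1\|=O(g/\gamma)$.

Write $\tau_j=Z_jZ_j'$. In both cases $\tilde K+2dJN=\sum_{\langle jk\rangle}(D_{jk}+V_{jk})$, with
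$$D_{jk}=J(2-Z_jZ_k-Z_j'Z_k')+\frac{i\gamma}z(\tau_j-\tau_k)\qquad(j\in\mathrm A),$$
and $v:=\max\|V_{jk}\|=O(\sqrt{c_d})J$. Also $\tilde Z_j=Z_j(1+R_j)$ with $\|R_j\|=O(\sqrt{c_d})$. We treat $R_j$ and $R_k$ as optional extra insertions at time zero.

The site states form the group $\Gamma=\{\pm1\}^2$. Call a bond excited if its two ends have different states. Then $\mathrm{Re}\,D_{jk}\ge2J$ on an excited bond, and $D_{jk}=0$ otherwise. Multiplying all states by $(s,s')\in\Gamma$ preserves the matrix elements of $D$, $V$ and $R$ if $ss'=1$. It conjugates them if $ss'=-1$. Let $b$ be the sum of the four uniform configurations.

*Contours.* Now call a cell bad if some bond at its site is excited or receives an insertion during its time interval. Connectedness refers to the nearest-neighbor graph $\Lambda\times\mathbb Z$. The *root* is the site $j$ at time zero, just after any $R$ insertions. A *contour* $\zeta$ is a history that has state $1\in\Gamma$ at the root and whose bad set, its support, is connected. A contour is constant on each component of the complement of its support.

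Every history is, in a unique way, its root state times a product of contours with nonadjacent supports. To see this, keep only the insertions in one component $C$ of the bad set. Consider a maximal time interval during which a given bond is excited. The cells at its ends that meet this interval are bad and connected, so their jumps are either all kept or all dropped. At other times the two ends can only jump together. The reduced history therefore has bad set exactly $C$.

The weight of a history is a product over its contours. Each contributes its own weight $W(\zeta)$ or the conjugate $\overline{W(\zeta)}$, according to the constant state that the other factors take on its support.

Take $t_0=(\ell+2)/J$ with $\ell$ large. With $l$ insertions, at most $2zl$ cells lie within spatial distance one of an inserted bond in the same time interval. Every other cell of the support has a bond that is excited throughout, and each such bond serves two cells. Thus
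$$|W(\zeta)|\le v^le^{-Jt_0(|C|-2zl)} .$$
Summing over the insertions bounds the total absolute weight of contours with support $C$ by
$$\exp\big[-|C|\big(Jt_0-16dvt_0e^{2zJt_0}\big)\big].$$
For $c_d$ small enough, depending on $\ell$ and $d$, this is at most $e^{-\ell|C|}$, even when the $R$ insertions are included. The bound is uniform in $\gamma$.

*Removing the dependence on states.* Call a component of the complement of a support *interior* if it does not contain the root cell. The union of a support with any components of its complement is connected. Hence, for two compatible contours, either one lies with its interior inside an interior component of the other, or their interiors are disjoint.

For an interior component $\mathcal R$, let $\mathcal Z(\mathcal R)$ be the sum over contour families inside $\mathcal R$, with state $1$ at its border. If the enclosing contour imposes another state there, the sum is $\mathcal Z(\mathcal R)$ or $\overline{\mathcal Z(\mathcal R)}$. Either way it is $\mathcal Z(\mathcal R)$ times a number of modulus one.

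Absorb these phases into $W(\zeta)$, and sum over contours with support $C$ to define $a(C)$. Induction on the nesting, as in Pirogov–Sinai theory [13,15], shows that histories with root state $1$ sum to $\Xi$, where compatible means nonadjacent. The activities obey $|a(C)|\le e^{-\ell|C|}$, so Eq. (16) holds for large $\ell$. Summing over the four root states, the denominator of Eq. (15) is $4\,\mathrm{Re}\,\Xi$, up to a constant that cancels.

*The correlation function.* In the numerator, $Z_jZ_k$ is the product over contours of the first component of $\zeta$ at site $k$ and time zero. Absorbing these signs and the $R$ insertions gives activities $a'(C)$ with the same bound. The numerator is $4\,\mathrm{Re}\,\Xi'$. Moreover, $a'(C)=a(C)$ unless $C$ contains or separates the cells $(j,0)$ and $(k,0)$.

Any such $C$ comes within distance $O_d(|C|)$ of one of these two cells. If $|C|\le L-3$, it lies in a box of side $|C|$ whose complement is connected, and this box must contain one of them. Otherwise $C$ meets the slice $n=0$, whose diameter is $O_d(|C|)$. Interpolating linearly between $a$ and $a'$ therefore gives
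$$|\log(\Xi'/\Xi)|\le\sum_C|a'(C)-a(C)|\,e^{|C|}=o(1)\qquad(\ell\to\infty), \tag{17}$$
uniformly in $L$, $t$, $j$, $k$ and $\gamma$.

It remains to exclude a cancellation in $\mathrm{Re}\,\Xi$. Let $j'$ be a neighbor of $j$. Inserting $\tau_j$ at time zero gives $4i\,\mathrm{Im}\,\Xi$. Inserting $\tau_{j'}$ gives $4i\,\mathrm{Im}\,\Xi''$, where $\Xi''=\Xi[1+o(1)]$ by the argument leading to Eq. (17). The operator $\mathcal T\Pi'$ commutes with $\tilde K$, fixes $b$, and maps $\tau_j$ to $-\tau_{j'}$. Hence $\mathrm{Im}(\Xi+\Xi'')=0$, and so $\mathrm{Im}\,\Xi=o(1)|\Xi|$.

We conclude that $\mathrm{Re}\,\Xi'/\mathrm{Re}\,\Xi=1+o(1)$. Choosing first $\ell$ large and then $c_d$ small proves Theorem 2(a). ∎

## VII. Conclusions

We have proved that the most coherent mode of the dephased Ising model is unique and passes from an ordered to a disordered phase in every dimension. Dephasing enlarges the ordered region at least as fast as $\sqrt{J\gamma}$. In high dimensions the order survives beyond the single-spin exceptional point $g=\gamma/2$, by an amount of order $zJ$. At that point the order parameter grows at least as $\sqrt{\gamma/zJ}$, in line with the magnetizations above one reported in Ref. [3]. For $\gamma>2zJ$, a mean field that oscillates in imaginary time produces order where every static one fails.

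Several questions remain open. We have not shown that a single critical field separates the two phases. The dimension $d_0$ obtained from our constants is very large. In low dimensions, the range $\sqrt{J\gamma}\ll g<\gamma/2$ at strong dephasing is not settled. The field $g_*$ is proved only to be a lower bound on the extent of the ordered phase as $d\to\infty$, and we conjecture that it is the exact limit.

## References

[1] G. Lindblad, Commun. Math. Phys. **48**, 119 (1976); V. Gorini, A. Kossakowski, and E. C. G. Sudarshan, J. Math. Phys. **17**, 821 (1976).

[2] F. Minganti, A. Biella, N. Bartolo, and C. Ciuti, Phys. Rev. A **98**, 042118 (2018).

[3] T. Haga, *Spontaneous symmetry breaking in non-steady modes of open quantum many-body systems*, arXiv:2212.09327.

[4] T. Prosen, Phys. Rev. Lett. **109**, 090404 (2012).

[5] N. Shibata and H. Katsura, *Quantum Ising chain with boundary dephasing*, arXiv:2006.00746.

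[6] G. A. Starkov, M. V. Fistoul, and I. M. Eremin, arXiv:2211.00679.

[7] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[8] A. Jaffe and B. Janssens, *Characterization of reflection positivity: Majoranas and spins*, arXiv:1506.04197.

[9] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[10] J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[11] T. Kennedy, E. H. Lieb, and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

[12] M. Biskup and L. Chayes, Commun. Math. Phys. **238**, 53 (2003).

[13] T. Kennedy and H. Tasaki, Commun. Math. Phys. **147**, 431 (1992); C. Borgs, R. Kotecký, and D. Ueltschi, *ibid.* **181**, 409 (1996); N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[14] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

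[15] C. Borgs and J. Z. Imbrie, Commun. Math. Phys. **123**, 305 (1989).

[16] F. Wilczek, Phys. Rev. Lett. **109**, 160401 (2012); R. Arouca, E. C. Marino, and C. Morais Smith, arXiv:2108.01747.

[17] H. Yoshida, *Uniqueness of steady states of Gorini-Kossakowski-Sudarshan-Lindblad equations: a simple proof*, arXiv:2309.00335.

[18] J. S. Vandergraft, SIAM J. Appl. Math. **16**, 1208 (1968); D. E. Evans and R. Høegh-Krohn, J. London Math. Soc. **17**, 345 (1978).

[19] A. D. Sokal, Combin. Probab. Comput. **10**, 21 (2001).
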